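\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{asp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\begin{document}

\title[Critical superprocesses with a mixing spine]{Limit theorems for critical superprocesses with general branching and a mixing spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study critical superprocesses with a general, possibly non-local, branching mechanism. The spine is assumed to be mixing, but not uniformly ergodic. We show that a Yaglom limit in Slack's normalization forces regular variation. Conversely, regular variation yields the Kolmogorov estimate, at a rate $\eta_t$, and the Yaglom limit, once the mixing coefficient is $o(t\eta_t)$. This threshold is sharp for every index $\alpha\in(0,1)$, and it imposes no rate when the variance is finite. Under intrinsic ultracontractivity we describe the survival probability and the conditional law without any regular variation, and we obtain the conditional limit in the boundary case $\alpha=0$.
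\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $(Z_n)$ be a critical Galton--Watson process. If the offspring variance is finite, the classical theorems of Kolmogorov and Yaglom say that $P(Z_n>0)$ is of order $1/n$ and that $Z_n/n$, given $Z_n>0$, is asymptotically exponential. Following Zolotarev \cite{Zol}, Slack \cite{Sl68} treated generating functions $s+(1-s)^{1+\alpha}l(1-s)$, with $\alpha\in(0,1]$ and $l$ slowly varying. In this case $P(Z_n>0)Z_n$, given $Z_n>0$, converges in law to the positive random variable $\mathbf z^{(\alpha)}$ determined by
\[
E[1-e^{-\theta\mathbf z^{(\alpha)}}]=G_\alpha(\theta):=(1+\theta^{-\alpha})^{-1/\alpha},\qquad\theta>0.
\]
Slack \cite{Sl72} proved that regular variation is also necessary. For $\alpha=0$, Nagaev and Wachtel \cite{NW} found an exponential limit under a non-linear normalization. Branching Markov processes are treated in \cite{AH,HH}, and continuous-state branching processes in \cite{RYZ,ILP}.

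For superprocesses, Evans and Perkins \cite{EP} dealt with the spatially constant mechanism $z^2$ and an ergodic motion. Spatially dependent mechanisms with bounded variance were studied in \cite{RSZ} and, in the non-local case, in \cite{HKMPR}. Ren, Song and Sun \cite{RSS} considered $-\beta(x)z+\kappa(x)z^{\gamma(x)}$ with $\gamma_0:=\operatorname{ess\,inf}\gamma>1$. They obtained the limit $\mathbf z^{(\gamma_0-1)}$ when the motion is intrinsically ultracontractive and $\{\gamma=\gamma_0\}$ has positive measure.

The closest work to ours is by Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}. They allow non-local mechanisms whose spatial average varies regularly with index $1+\alpha\in(1,2]$. They assume a uniform moment of order $1+\delta$ and a two-sided ultracontractive bound on the mean semigroup. They leave the case $\alpha=0$ open, and expect it to behave as in \cite{NW}.

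In \cite{RSZ,HKMPR,RSS,CKM} the normalized mean semigroup converges uniformly in the starting point. As noted in \cite{RSS}, the hypotheses there exclude Brownian motion on $\mathbb R^d$ and the Ornstein--Uhlenbeck process. One would like to replace uniformity by ergodicity alone. We prove that this can be done when the variance is finite, that it cannot be done when $\alpha<1$, and we find the mixing rate that is needed. We also prove a converse of Slack's type and settle the case $\alpha=0$ of \cite{CKM} for superprocesses. The threshold that we find is a spatial counterpart of the lifetime conditions of Vatutin \cite{Vat} and Goldstein and Hoppe \cite{GH} for Bellman--Harris processes.

\subsection{Model and results}
Let $E$ be a Lusin space and $\mathcal M$ the set of non-zero finite measures on $E$. All functions are Borel, and $\mu(f):=\int f\,d\mu$. The spatial motion $\xi$ is a Borel right process on $E$, possibly killed. The branching mechanism is
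\begin{align*}
\psi(x,f)&=-\beta(x)f(x)-\int_Ef(y)B(x,dy)+\psi_0(x,f),\\
\psi_0(x,f)&=\sigma(x)^2f(x)^2+\int_{\mathcal M}\big(e^{-\omega(f)}-1+\omega(f)\big)N(x,d\omega).
\end{align*}
Here $\beta$, $\sigma$ and the kernel $B$ are bounded, $\sup_x\int\omega(1)\wedge\omega(1)^2N(x,d\omega)<\infty$, and $\int\omega(\cdot\setminus\{x\})N(x,d\omega)\le B(x,\cdot)$. We call $\psi_0$ \emph{local} if each $N(x,\cdot)$ is carried by the multiples of $\delta_x$.

Let $\{X;\bP_\mu\}$ be the $(\xi,\psi)$-superprocess \cite[Chapter 2]{Li}. For $f:E\to[0,\infty]$ define $V_tf$, $P_tf$ and $v_t$ by
\[
\bP_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)},\quad\bP_\mu[X_t(f)]=\mu(P_tf),\quad\bP_\mu(X_t=0)=e^{-\mu(v_t)}.
\]
The following two assumptions are in force throughout.

\begin{asp}\label{a1}
There are $\phi:E\to(0,\infty)$ and $\nu\in\mathcal M$ such that $P_t\phi=\phi$, $\nu P_t=\nu$, $\nu(\phi)=1$ and, with $\|f\|_1:=\nu(|f|)$,
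\[
\Delta(t):=\sup_{0\le f\le\phi}\|P_tf-\nu(f)\phi\|_1\xrightarrow[t\to\infty]{}0.
\]
\end{asp}

\begin{asp}\label{a2}
$\bP_\nu(X_{t_0}=0)>0$, that is, $\nu(v_{t_0})<\infty$, for some $t_0>0$.
\end{asp}

The \emph{spine} is the Markov process with semigroup $Q_th:=\phi^{-1}P_t(\phi h)$ and invariant law $\pi:=\phi\nu$. Assumption \ref{a1} says that $X$ is critical and that the stationary spine is strongly mixing. Assumption \ref{a2} is necessary for $\bP_\nu(X_t\ne0)\to0$.

For a measure $\mu$ with $\mu(\phi)<\infty$ put
\[
\Delta_\mu(t):=\sup_{0\le f\le\phi}|\mu(P_tf)-\mu(\phi)\nu(f)|.
\]
We call $\mu\in\mathcal M$ \emph{admissible} if $\mu(\phi)<\infty$ and $\Delta_\mu(t)\to0$. We call $f\ge0$ a \emph{test function} for $\mu$ if $0<\nu(f)<\infty$ and $\mu(P_tf)\to\mu(\phi)\nu(f)$. For admissible $\mu$, every $0\le f\le C\phi$ with $\nu(f)>0$ is a test function.

To avoid any hypothesis on $\psi_0$, we measure the strength of the branching by a halving time. Put
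\[
F_t(z):=\nu(V_t(z\phi)),\qquad H(z):=\inf\{t:F_t(z)\le z/2\},\qquad a(t):=\nu(v_t).
\]
Theorem \ref{t2} computes $H$ from $\psi_0$. Consider the condition
\begin{equation}\tag{R}\label{R}
H\text{ is regularly varying at $0$ with index }-\alpha<0.
\end{equation}
Under \eqref{R}, define $\eta_t\to0$, up to asymptotic equivalence, by $H(\eta_t)\sim(2^\alpha-1)t$. We say that $\mu$ has the \emph{Kolmogorov--Yaglom property} (KY) if, for every test function $f$,
\[
\bP_\mu(X_t\ne0)\sim\mu(\phi)\eta_t,\qquad
\{\eta_tX_t(f);\bP_\mu(\cdot|X_t\ne0)\}\xrightarrow[t\to\infty]{\rm law}\nu(f)\mathbf z^{(\alpha)}.
\]

\begin{thm}\label{t1}
Let $\mu$ be admissible and $p_t:=\bP_\mu(X_t\ne0)$.
\begin{enumerate}
\item Suppose \eqref{R}. Then $\alpha\le1$, and $\mu$ has {\rm(KY)} in each of these cases:
\begin{enumerate}
\item $v_{t_0}/\phi$ is bounded and $\Delta(t)+\Delta_\mu(t)=o(t\eta_t)$;
\item $v_{t_0}/\phi\in L^p(\pi)$ for some $p\in(1,\infty)$, $\Delta(t)^{1-1/p}=o(t\eta_t)$, and $\mu P_s\le C\nu$ for some $s$ and $C$;
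\item $\liminf_{t\to\infty}t\eta_t>0$ and $\mu(P_tv_{t_0})\to\mu(\phi)\nu(v_{t_0})$.
\end{enumerate}
\item Suppose \eqref{R}. Then $\nu$ has {\rm(KY)} if and only if
\[
\rho(t):=\sup_{0\le f\le v_t}\|P_tf-\nu(f)\phi\|_1=o(\eta_t).
\]
\item Conversely, suppose that $p_t\to0$ and that $\{p_tX_t(\phi);\bP_\mu(\cdot|X_t\ne0)\}$ converges in law to a $(0,\infty)$-valued random variable. Then \eqref{R} holds and $\mu$ has {\rm(KY)}.
\end{enumerate}
\end{thm}

Next define the averaged mechanism $\Psi(z):=\nu(\psi_0(\cdot,z\phi))$ and
\[
T(z):=\frac z{\Psi(z)},\qquad R(z):=\int_{z\wedge1}^1\frac{dy}{\Psi(y)},\qquad k_z:=\frac{\psi_0(\cdot,z\phi)}{z\phi}.
\]
Let $w:[0,\infty)\to(0,1]$ be the inverse of $R$, and let $K(z)$ be the $\pi$-essential supremum of $k_z$. We consider three cases, in each of which $0<\Psi<\infty$.
\begin{itemize}
\item[(A)] Every $\delta_x$ is admissible, and
\[
C_X:=\nu\Big(\sigma^2\phi^2+\frac12\int\omega(\phi)^2N(\cdot,d\omega)\Big)<\infty.
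\]
\item[(B)] $\psi_0$ is local and, as $z\to0$, we have $K(z)\to0$ and $T(z)^2K(z)^2\Delta(\delta/K(z))\to0$ for each $\delta>0$.
\item[(C)] $\psi_0(\cdot,\phi)\le C\phi$, and for each $t>0$ there is $c_t<\infty$ with $P_t(x,\cdot)\le c_t\phi(x)\nu$ for all $x$.
\end{itemize}
Case (C) contains the setting of \cite{RSS}. It also follows from hypotheses (H2) and (H5) of \cite{CKM}, whose extinction hypothesis we replace by Assumption \ref{a2}.

\begin{thm}\label{t2}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)},
\[
H(z)\sim\int_{z/2}^z\frac{dy}{\Psi(y)},\qquad z\to0.
\]
Consequently, for $\alpha>0$, \eqref{R} holds if and only if $\Psi$ is regularly varying at $0$ with index $1+\alpha$, and then $\eta_t\sim w(t)$.
\end{thm}

\begin{cro}\label{c1}
\begin{enumerate}
\item In case {\rm(A)}, every $\mu\in\mathcal M$ with $\mu(\phi)<\infty$ and $\mu(P_tv_{t_0})\to\mu(\phi)\nu(v_{t_0})$ has {\rm(KY)}, with $\alpha=1$ and $\eta_t=1/(C_Xt)$.
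\item Let $\psi_0(x,f)=\kappa(x)f(x)^{\gamma(x)}$, where $\kappa>0$, $1<\gamma\le2$ and $\gamma_0:=\operatorname{ess\,inf}_\nu\gamma>1$. Suppose that $\kappa$, $\phi$ and $v_{t_0}/\phi$ are bounded, and that
\[
\Delta(t)+\Delta_\mu(t)=O(t^{-q})\quad\text{for some }q>\frac{2-\gamma_0}{\gamma_0-1}.
\]
Then $\mu$ has {\rm(KY)}, with $\alpha=\gamma_0-1$ and $\eta_t=w(t)$.
\end{enumerate}
\end{cro}

Thus in the main theorem of \cite{RSS} a polynomial mixing rate can replace intrinsic ultracontractivity, and $\{\gamma=\gamma_0\}$ may be a null set. The next result shows that in Theorem \ref{t1}(1)(a) one cannot replace $o(t\eta_t)$ by $O(t\eta_t)$.

\begin{thm}\label{t3}
Let $\alpha\in(0,1)$ and $0<q\le1/\alpha-1$. There is a superprocess on $E=\{1,2,\dots\}$ satisfying Assumptions \ref{a1}--\ref{a2}, {\rm(B)} and \eqref{R}, with $\phi=1$, $v_{t_0}$ bounded and $\eta_t\asymp t^{-1/\alpha}$, such that
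\[
\Delta(t)+\Delta_{\delta_x}(t)=O(t^{-q})\ \text{ for each }x,\qquad\bP_\nu(X_t\ne0)\asymp t^{-1-q}.
\]
If $q=1/\alpha-1$, so that $t^{-q}\asymp t\eta_t$, then for every $x$
\[
\liminf_{t\to\infty}\eta_t^{-1}\bP_{\delta_x}(X_t\ne0)>1,
\]
and every subsequential limit of $\{\eta_tX_t(1);\bP_{\delta_x}(\cdot|X_t\ne0)\}$ has an atom at $0$.
\end{thm}

In case (C) we can dispense with regular variation altogether.

\begin{thm}\label{t4}
Suppose {\rm(C)}. Let $\mu\in\mathcal M$ with $\mu(\phi)<\infty$, and let $f\ge0$ with $\nu(f)=1$.
\begin{enumerate}
\item We have $\bP_\mu(X_t\ne0)\sim\mu(\phi)a(t)$, $R(a(t))\sim t$, and
\[
\sup_{0<\lambda\le1}\Big|\bP_\mu[1-e^{-\lambda X_t(f)}|X_t\ne0]-\frac{w\big(R(a(t))+R(\lambda)\big)}{a(t)}\Big|\xrightarrow[t\to\infty]{}0.
\]
\item There are constants $b_t>0$ for which $\{b_tX_t(f);\bP_\mu(\cdot|X_t\ne0)\}$ converges in law to a finite limit, not almost surely $0$, if and only if $\Psi$ is regularly varying at $0$ with index in $(1,2]$. In that case $\mu$ has {\rm(KY)}.
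\item If $\Psi$ is regularly varying at $0$ with index $1$, then
\[
\Big\{\frac{R(1/X_t(f))}{T(a(t))};\bP_\mu(\cdot|X_t\ne0)\Big\}\xrightarrow[t\to\infty]{\rm law}\mathbf e,
\]
where $\mathbf e$ is exponential with mean $1$.
\end{enumerate}
\end{thm}

We prove Theorem \ref{t4} only in case (C), and we do not treat particle systems.

\subsection{Methods and overview}
The papers \cite{Pow,RSS,CKM} use a spine decomposition to show that the survival probability is asymptotically a multiple of $\phi$, uniformly in space. Without uniform ergodicity this can fail, so we work in $L^1(\nu)$, where $V_t$ is a contraction. Mixing makes $(F_t)$ an approximate semigroup near $0$, and this determines the rescaled Laplace exponents without any rate.

A rate is needed only to control mass that survives in regions where the branching is weak. For this we prove a universal bound on $v_t$, Lemma \ref{l1}, in the spirit of the conductance bounds of Lyons \cite{Ly}. The iteration of Laplace exponents in the converse, and the comparison of $V_s(\lambda f)$ with $v_r$ in Theorem \ref{t4}, adapt one-type arguments that go back to Slack \cite{Sl68,Sl72}.

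Section 2 contains the basic estimates, Section 3 the proofs, and the Appendix two examples on $\mathbb R^d$.

\section{Preliminaries}
\subsection{Regular variation}
We use the standard theorems on asymptotic inverses, Potter's bounds, Karamata's theorem and the monotone density theorem \cite[Sections 1.5 and 1.7]{BGT}.

We also use the following observation. Let $b>0$ be monotone, and suppose that $b(nt)/b(t)$ has a limit in $(0,\infty)$ for every integer $n\ge1$. Then $b$ is regularly varying. Indeed, $\lim b(ut)/b(t)$ exists for rational $u>0$. It is multiplicative and monotone in $u$, hence a power, and monotonicity extends this to all $u>0$.

\subsection{Superprocesses}
The maps $V_t$ form a semigroup, and by \cite[Theorem 2.23 and Proposition 2.27]{Li},
\begin{equation}\label{eq}
V_tf+\int_0^tP_{t-s}\psi_0(\cdot,V_sf)\,ds=P_tf.
\end{equation}
Since $X_t$ is infinitely divisible, there are kernels $\lambda_t$ and $L_t$ such that
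\begin{equation}\label{LK}
\begin{split}
V_tf(x)&=\lambda_t(x,f)+\int_{\mathcal M}(1-e^{-\omega(f)})L_t(x,d\omega),\\
P_tf(x)&=\lambda_t(x,f)+\int_{\mathcal M}\omega(f)L_t(x,d\omega).
\end{split}
\end{equation}
These identities extend to unbounded $f\ge0$ by monotone convergence.

By \eqref{LK}, $V_t$ is increasing, concave and subadditive, $V_tf\le P_tf$, and $P_tf-V_tf$ is increasing in $f$. Also $V_t(zf)/z\uparrow P_tf$ as $z\downarrow0$, and $|V_tf-V_tg|\le P_t|f-g|$. In particular $V_t$ is a contraction in $\|\cdot\|_1$.

We have $v_t=V_t\infty$ and $v_{t+s}=V_tv_s$. Both $v_t$ and $V_t(z\phi)$ decrease in $t$. The function $F_t$ is increasing, concave and $1$-Lipschitz, and by \eqref{eq},
\begin{equation}\label{Feq}
F_t(z)=z-\int_0^t\nu\big(\psi_0(\cdot,V_s(z\phi))\big)\,ds.
\end{equation}
Finally, $\psi_0(x,f)$ is increasing in $f$, and
\begin{equation}\label{sc}
c^2\psi_0(x,f)\le\psi_0(x,cf)\le c\,\psi_0(x,f),\qquad0\le c\le1.
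\end{equation}

\begin{lem}\label{l1}
For $t\ge t_0$ and $n=\lfloor t/t_0\rfloor$,
\[
v_t\le\frac{8t_0}t\cdot\frac1n\sum_{k=0}^{n-1}P_{kt_0}v_{t_0}.
\]
In particular $a(t)=O(1/t)$.
\end{lem}

\begin{proof}
For $\theta\in(0,1)$ and $y\ge0$,
\[
1-e^{-y}-\theta y\le1-\theta+\theta\log\theta\le(1-\theta)^2.
\]
If $v_{t_0}(x)<\infty$, then $\lambda_{t_0}(x,\cdot)=0$ and $L_{t_0}(x,\cdot)$ has total mass $v_{t_0}(x)$. Hence $V_{t_0}f\le\theta P_{t_0}f+(1-\theta)^2v_{t_0}$ everywhere. Taking $f=v_{jt_0}$ and $\theta=j^2/(j+1)^2$ gives
\[
(j+1)^2v_{(j+1)t_0}\le P_{t_0}(j^2v_{jt_0})+4v_{t_0}.
\]
By induction, $n^2v_{nt_0}\le4\sum_{k<n}P_{kt_0}v_{t_0}$. Now use $nt_0\le t\le2nt_0$.
\end{proof}

Since $F_t(z)\le a(t)$, Lemma \ref{l1} and \eqref{Feq} show that $0<H(z)<\infty$, $F_{H(z)}(z)=z/2$ and $\Psi>0$.

\subsection{Mixing of the spine}
\begin{lem}\label{l2}
As $z\to0$, uniformly in $r,t\ge0$,
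\begin{align}
\|V_t(z\phi)-F_t(z)\phi\|_1&=o(z),\label{flat}\\
F_{t+r}(z)-F_r(F_t(z))&=o(z).\label{semi}
\end{align}
If $\mu$ is any measure with $\mu(\phi)<\infty$ and $\Delta_\mu(t)\to0$, then
\begin{equation}\label{mu}
\sup_{0\le f\le z\phi}\big|\mu(V_tf)-\mu(\phi)F_t(\nu(f))\big|=o(z)\quad\text{as }(t,z)\to(\infty,0).
\end{equation}
\end{lem}

\begin{proof}
Put $e(s,z):=\Delta(s)+1-F_s(z)/z$. For fixed $s$, $e(s,z)\to\Delta(s)$ as $z\to0$. If $0\le h\le z\phi$, then $0\le P_sh-V_sh\le z\phi-V_s(z\phi)$, so
\begin{equation}\label{one}
\|V_sh-\nu(h)\phi\|_1\le z\,e(s,z).
\end{equation}
For $t\ge s$, apply this to $h=V_{t-s}(z\phi)$. For $t<s$, note that $\|V_t(z\phi)-z\phi\|_1\le z-F_s(z)$. In both cases $V_t(z\phi)$ is within $ze(s,z)$ of some multiple of $\phi$, and hence within $2ze(s,z)$ of $F_t(z)\phi$. Letting $z\to0$ and then $s\to\infty$ proves \eqref{flat}. The contraction property of $V_r$ then gives \eqref{semi}.

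For \eqref{mu}, let $t\ge2s$, $c=\nu(f)$ and $h=V_{t-s}f\le z\phi$. Then
\[
|\mu(V_tf)-\mu(\phi)\nu(h)|\le z\Delta_\mu(s)+\mu\big(z\phi-V_s(z\phi)\big).
\]
The last term is $o(z)$ by dominated convergence. By \eqref{one} and contraction,
\[
|\nu(h)-F_{t-2s}(c)|\le ze(s,z),\qquad|F_{t-2s}(c)-F_t(c)|\le z-F_{2s}(z).
\]
Again let $z\to0$ and then $s\to\infty$.
\end{proof}

\section{Proofs}
\subsection{Proof of Theorem \ref{t1}(1) and (2)}
Assume \eqref{R}, so that $\eta$ is regularly varying with index $-1/\alpha$. For $t\ge t_0$ put
\[
\rho_\mu(t):=\sup_{0\le f\le v_t}|\mu(P_tf)-\mu(\phi)\nu(f)|.
\]
We use two propositions, which are proved at the end of this subsection. The first needs no mixing rate.

\begin{prop}\label{p1}
For $c,\theta>0$, we have $F_{ct}(\theta\eta_t)/\eta_t\to(c+\theta^{-\alpha})^{-1/\alpha}$. If $\mu$ is admissible and $f$ is a test function, then
\begin{equation}\label{lap}
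\eta_t^{-1}\mu\big(V_t(\theta\eta_tf)\big)\to\mu(\phi)G_\alpha(\theta\nu(f)).
\end{equation}
\end{prop}

\begin{prop}\label{p2}
If $b$ is regularly varying and $\eta_t+\rho(t)=O(b(t))$, then $a(t)=O(b(t))$. If $\rho(t)+\rho_\mu(t)=o(\eta_t)$, then $\limsup\mu(v_t)/\eta_t\le\mu(\phi)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}(1)]
Since $v_t\ge V_t(\theta\eta_t\phi)$ and $G_\alpha(\infty)=1$, \eqref{lap} gives $\liminf\mu(v_t)/\eta_t\ge\mu(\phi)$. For $\mu=\nu$, this and Lemma \ref{l1} show that $\eta_t=O(1/t)$, so $\alpha\le1$. Moreover,
\begin{equation}\label{cond}
\bP_\mu[1-e^{-\theta\eta_tX_t(f)}|X_t\ne0]=\frac{1-e^{-\mu(V_t(\theta\eta_tf))}}{p_t}.
\end{equation}
By \eqref{lap}, the first half of (KY) therefore implies the second. By Proposition \ref{p2}, it remains to check that $\rho+\rho_\mu=o(\eta)$.

For $M>0$ let $r_M:=(v_{t_0}-M\phi)^+$. By Lemma \ref{l1}, any $0\le f\le v_t$ can be written as $f_1+f_2$ with
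\[
0\le f_1\le\frac{8t_0}tM\phi,\qquad0\le f_2\le\frac{8t_0}t\cdot\frac1n\sum_{k<n}P_{kt_0}r_M.
\]
Therefore
\begin{align}
t\rho(t)&\le8t_0\big(M\Delta(t)+2\nu(r_M)\big),\label{rho}\\
t\rho_\mu(t)&\le8t_0\Big(M\Delta_\mu(t)+\mu(\phi)\nu(r_M)+\sup_{s\ge t}\mu(P_sr_M)\Big).\notag
\end{align}
In case (a), choose $M$ so that $r_M=0$.

In case (b), $\nu(r_M)=O(M^{1-p})$. Optimizing over $M$ gives $t\rho(t)=O(\Delta(t)^{1-1/p})$. Also $\rho_\mu(t)\le C\rho(t-s)$.

In case (c), write $r_M=v_{t_0}-v_{t_0}\wedge M\phi$ to see that $\mu(P_sr_M)\to\mu(\phi)\nu(r_M)$. Letting $t\to\infty$ and then $M\to\infty$ gives $\rho(t)+\rho_\mu(t)=o(1/t)=o(\eta_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(2)]
Since $\rho_\nu=0$, sufficiency was shown above. Conversely, let $a(t)\sim\eta_t$. The function $V_t(\theta\eta_t\phi)$ lies below $v_t$. By \eqref{flat} and Proposition \ref{p1}, it is within $o(\eta_t)$ of $G_\alpha(\theta)\eta_t\phi$ in $\|\cdot\|_1$. Hence
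\[
\limsup_{t\to\infty}\eta_t^{-1}\|v_t-\eta_t\phi\|_1\le2(1-G_\alpha(\theta)),
\]
and $\theta$ is arbitrary. Truncating $f\le v_t$ at $\eta_t\phi$, we get $\rho(t)\le\eta_t\Delta(t)+2\|v_t-\eta_t\phi\|_1=o(\eta_t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $S_n(z):=\sum_{j=1}^nH(2^jz)$. For fixed $n$ and $u>0$, \eqref{semi} and \eqref{R} give
\[
F_{S_n(z)}(2^nz)=z+o(z),\qquad S_n(u\eta_t)/t\to(1-2^{-n\alpha})u^{-\alpha}.
\]
Put $g:=(c+\theta^{-\alpha})^{-1/\alpha}<\theta$ and $s_n:=ct+S_n(\theta\eta_t)$. By \eqref{semi},
\[
F_{ct}(\theta\eta_t)=F_{s_n}(2^n\theta\eta_t)+o(\eta_t),\qquad s_n/t\to g^{-\alpha}-2^{-n\alpha}\theta^{-\alpha}.
\]

If $u<g$, choose $n$ with $(1-2^{-n\alpha})u^{-\alpha}>g^{-\alpha}$. For large $t$ we have $s_n\le S_n(u\eta_t)$, so
\[
F_{s_n}(2^n\theta\eta_t)\ge F_{S_n(u\eta_t)}(2^nu\eta_t)\sim u\eta_t.
\]
If $u>g$, choose $n$ with $g^{-\alpha}-2^{-n\alpha}\theta^{-\alpha}>u^{-\alpha}$, and then $m$ with $2^mu\ge2^n\theta$. For large $t$ we have $s_n\ge S_m(u\eta_t)$, so
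\[
F_{s_n}(2^n\theta\eta_t)\le F_{S_m(u\eta_t)}(2^mu\eta_t)\sim u\eta_t.
\]
This proves the first assertion.

Together with \eqref{mu}, it gives \eqref{lap} for $f_M:=f\wedge M\phi$ in place of $f$. The resulting error in the left side of \eqref{lap} is at most $\theta\mu(P_t(f-f_M))$. This tends to $\theta\mu(\phi)\nu(f-f_M)$, which vanishes as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
For $s\ge t_0$ we have $v_{2s}\le P_sv_s\le a(s)\phi+(P_sv_s-a(s)\phi)^+$. By subadditivity of $V_r$,
\begin{equation}\label{rec}
a(2s+r)\le F_r(a(s))+\rho(s).
\end{equation}
Fix $M>0$. By concavity and Proposition \ref{p1}, for all large $t$ and all $y>0$,
\[
F_{t/2}(y)\le\Big(1+\frac y{M\eta_t}\Big)F_{t/2}(M\eta_t)\le2^{1/\alpha}\Big(\eta_t+\frac yM\Big).
\]
Use \eqref{rec} with $s=t/4$ and $r=t/2$. If $M$ is large enough, then
\[
\frac{a(t)}{b(t)}\le C+\frac12\,\frac{a(t/4)}{b(t/4)}
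\]
for all large $t$. Hence $a/b$ is bounded at infinity.

Now let $\rho+\rho_\mu=o(\eta)$ and $\delta\in(0,1/2)$. By the first part, there is $M$ with $a(\delta t)\le M\eta_t$ for large $t$. Then \eqref{rec} with $s=\delta t$ and Proposition \ref{p1} give $\limsup a(t)/\eta_t\le(1-2\delta)^{-1/\alpha}$. Thus $\limsup a(t)/\eta_t\le1$. Finally, since $v_{(1-\delta)t}\le v_{\delta t}$,
\[
\mu(v_t)\le\mu(P_{\delta t}v_{(1-\delta)t})\le\mu(\phi)a((1-\delta)t)+\rho_\mu(\delta t).
\]
Divide by $\eta_t$, let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}(3)}
Let $b(t):=p_t/\mu(\phi)$, which is positive and decreases to $0$. Let $Z$ be the conditional limit of $b(t)X_t(\phi)$, and put $G(\theta):=E[1-e^{-\theta Z}]$. Then $G$ is continuous, $0<G<1$ on $(0,\infty)$, and $G(\infty)=1$. By \eqref{mu},
\begin{equation}\label{conv}
F_t(\theta b(t))/b(t)\to G(\theta).
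\end{equation}
By \eqref{semi}, $F_{nt}(\theta b(t))/b(t)\to G^{\circ n}(\theta)$, the $n$th iterate of $G$. We have
\[
\mu(v_{nt})\ge\mu\big(V_{nt}(\theta b(t)\phi)\big),\qquad F_{nt}(\theta b(nt))\le F_{nt}(\theta b(t)).
\]
Using \eqref{mu} in the first inequality and \eqref{conv} in the second, we obtain
\[
G^{\circ n}(\theta)\le\liminf_{t\to\infty}\frac{b(nt)}{b(t)}\le\limsup_{t\to\infty}\frac{b(nt)}{b(t)}\le\frac{G^{\circ n}(\theta)}{G(\theta)}.
\]
Letting $\theta\to\infty$ shows that $b(nt)/b(t)\to G^{\circ(n-1)}(1)\in(0,1)$ for $n\ge2$. Thus $b$ is regularly varying with a negative index, which we call $-1/\alpha$.

Fix $c>0$ and put $u:=(1+c)^{-1/\alpha}$. By \eqref{semi}, and by \eqref{conv} at time $(1+c)t$,
\[
F_{ct}\big(F_t(\theta b(t))\big)/b(t)\to uG(\theta/u).
\]
The left side differs from $F_{ct}(b(t))/b(t)$ by at most $1-G(\theta)+o(1)$. Letting $\theta\to\infty$, we get $F_{ct}(b(t))/b(t)\to u$.

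Let $t(z)$ be an asymptotic inverse of $b$. Then $F_{ct(z)}(z)/z\to(1+c)^{-1/\alpha}$ as $z\to0$, for every $c>0$. Hence $H(z)\sim(2^\alpha-1)t(z)$. So \eqref{R} holds and $b(t)\sim\eta_t$. Now (KY) follows from \eqref{lap} and \eqref{cond}. \qed

\subsection{Proof of Theorem \ref{t2} and Corollary \ref{c1}}
Note that $\pi(k_z)=1/T(z)$, and that $T(z)\to\infty$ as $z\to0$ by dominated convergence.

\smallskip\noindent Step 1: We show that
\begin{equation}\label{key}
\lim_{\epsilon\to0}\liminf_{z\to0}\frac{\nu\big(\psi_0(\cdot,V_{\epsilon T(z)}(z\phi))\big)}{\Psi(z)}=1.
\end{equation}
The ratio is at most $1$, and $F_{\epsilon T(z)}(z)\ge(1-\epsilon)z$ by \eqref{Feq}.

In case (A), $\Psi(z)\sim C_Xz^2$. Define the measure
\[
\Lambda(h):=\nu\Big(2\sigma^2\phi h+\int\omega(\phi)\omega(h)N(\cdot,d\omega)\Big).
\]
Then $\Lambda(\phi)=2C_X$, and $\Delta_\Lambda(t)\to0$ by dominated convergence. By convexity, $\Psi(z)-\nu(\psi_0(\cdot,h))\le z\Lambda(z\phi-h)$ for $0\le h\le z\phi$. For $h=V_{\epsilon T(z)}(z\phi)$, \eqref{mu} bounds the right side by $2C_X\epsilon z^2+o(z^2)$. This gives \eqref{key}.

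In case (B), write $T=T(z)$, $K=K(z)$ and $I:=\int_0^{\epsilon T}Q_sk_z\,ds$. By \eqref{eq}, $V_{\epsilon T}(z\phi)\ge z\phi(1-I)^+$. By locality and \eqref{sc}, the ratio in \eqref{key} is at least $1-2T\pi(k_zI)$. Now $\pi(k_zQ_sk_z)\le K/T$ for all $s$, and $\pi(k_zQ_sk_z)\le T^{-2}+K^2\Delta(\delta/K)$ for $s\ge\delta/K$. Therefore
\[
T\pi(k_zI)\le\delta+\epsilon+\epsilon T^2K^2\Delta(\delta/K),
\]
and \eqref{key} follows because $\delta$ is arbitrary.

In case (C), we have $P_r(x,\cdot)\le c_\delta\phi(x)\nu$ for all $r\ge\delta$. So for $z\le1$ and $0\le h\le z\phi$,
\begin{equation}\label{iu}
0\le P_sh-V_sh\le\int_0^sP_r\psi_0(\cdot,z\phi)\,dr\le z\phi\Big(C\delta+\frac{c_\delta s}{T(z)}\Big).
\end{equation}
Take $h=z\phi$ and $s=\epsilon T(z)$, and use \eqref{sc}. Letting $\epsilon\to0$ and then $\delta\to0$ gives \eqref{key}.

\smallskip\noindent Step 2: We compute $H$. Fix $\delta\in(0,1)$ and an integer $n$. Put
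\[
\epsilon:=1-2^{-1/n},\qquad z_j:=2^{-j/n}z,\qquad s_j:=\epsilon T(z_j)=\frac{z_j-z_{j+1}}{\Psi(z_j)}.
\]
The integrand in \eqref{Feq} decreases in $s$. So by \eqref{key}, for $n$ large and then $z$ small,
\[
F_{(1-\delta)s_j}(z_j)\ge z_{j+1}+\delta\epsilon z_j,\qquad F_{(1+\delta)s_j}(z_j)\le z_{j+1}-\tfrac12\delta\epsilon z_j,\qquad0\le j<n.
\]
The margins absorb the errors in \eqref{semi}. By induction on $j$,
\[
(1-\delta)\sum_{j<n}s_j\le H(z)\le(1+\delta)\sum_{j<n}s_j
\]
for small $z$. By \eqref{sc}, $s_j\le\int_{z_{j+1}}^{z_j}dy/\Psi(y)\le4^{1/n}s_j$. Hence $H(z)\sim R(z/2)-R(z)$.

If $\Psi$ is regularly varying with index $1+\alpha>1$, Karamata's theorem shows that $R$ is regularly varying with index $-\alpha$. Then $H\sim(2^\alpha-1)R$, so \eqref{R} holds and $\eta_t\sim w(t)$. Conversely, under \eqref{R}, summation over dyadic scales and Potter's bounds give $R\sim H/(2^\alpha-1)$. The monotone density theorem then shows that $\Psi$ is regularly varying with index $1+\alpha$. \qed

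\begin{proof}[Proof of Corollary \ref{c1}]
(1) The measure $\mu$ is admissible by dominated convergence, and $w(t)\sim1/(C_Xt)$. Apply Theorem \ref{t2} and Theorem \ref{t1}(1)(c).

(2) By \cite[Lemma 2.6]{RSS}, $\Psi(z)=\nu(\kappa\phi^\gamma z^\gamma)$ is regularly varying at $0$ with index $\gamma_0$. Hence $T(z)=z^{1-\gamma_0+o(1)}$, while $K(z)=O(z^{\gamma_0-1})$. So (B) holds whenever $\Delta$ decays at least polynomially. Since $tw(t)=t^{-(2-\gamma_0)/(\gamma_0-1)+o(1)}$, Theorem \ref{t1}(1)(a) applies.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Step 1: The process. Let $\nu$ be the probability on $E$ with $\nu([n,\infty))=n^{-q}$ for $n\ge1$. Take independent Poisson clocks, the $n$th of rate $\frac1n-\frac1{n+1}$. When clock $n$ rings and $\xi\le n$, resample $\xi$ from $\nu(\cdot|[1,n])$. Each such move preserves $\nu$.

Let $J_t$ be the largest index that has rung by time $t$, with $J_t=0$ if there is none. Then $P(J_t<n)=e^{-t/n}$. A resampling of index $m\le n$ preserves $\nu(\cdot|[1,n])$, so the transition kernel of $\xi$ is
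\begin{equation}\label{ker}
P_t(x,\cdot)=e^{-t/x}\delta_x+\sum_{n\ge x}P(J_t=n)\,\nu(\cdot|[1,n]).
\end{equation}
Take the local mechanism $\psi(1,z)=z^{1+\alpha}$ and $\psi(x,z)=z^2$ for $x\ge2$. The mean semigroup is then \eqref{ker}, and $\phi=1$.

Since $P((J_t+1)^{-1}\ge y)\le e^{-ty}$, we have $E[(J_t+1)^{-q}]\le\Gamma(1+q)t^{-q}$. By \eqref{ker},
\[
\Delta_{\delta_x}(t)\le e^{-t/x}+E[(J_t+1)^{-q}].
\]
The $\nu$-integral of $e^{-t/x}$ is also $E[(J_t+1)^{-q}]$. Hence $\Delta$ and $\Delta_{\delta_x}$ are $O(t^{-q})$.

The generator $\mathcal L$ of $\xi$ is bounded, and $u_t=V_tf$ solves $\partial_tu=\mathcal Lu-\psi(\cdot,u)$ for bounded $f$. Comparison with the spatially constant solution of $u'=-\min(u^2,u^{1+\alpha})$ shows that $v_t$ is bounded for each $t>0$. Lemma \ref{l1} then gives $\sup_xv_t(x)=O(1/t)$.

For $z\le1$ we have $K(z)=z^\alpha$, and $\Psi(z)\sim\nu(\{1\})z^{1+\alpha}$ as $z\to0$. So $TK$ is bounded near $0$ and (B) holds. Theorem \ref{t2} gives \eqref{R} and $\eta_t\asymp t^{-1/\alpha}$.

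\smallskip\noindent Step 2: The order of $a(t)$. By \eqref{rho}, $\rho(t)=O(t^{-1-q})$. So $a(t)=O(t^{-1-q})$ by Proposition \ref{p2}.

For $u\ge0$ we have $\mathcal Lu(x)\ge-u(x)/x$. Comparison with $u'=-u/x-u^2$ gives
\begin{equation}\label{hide}
v_t(x)\ge\frac1{x(e^{t/x}-1)}\ge\frac1{2t},\qquad x\ge t\ge2.
\end{equation}
Integrating against $\nu$, we get $a(t)\asymp t^{-1-q}$.

\smallskip\noindent Step 3: The case $q=1/\alpha-1$. Now $v_t(1)\le a(t)/\nu(\{1\})=O(\eta_t)$. Hence there is $C$ such that $\partial_z\psi(x,v_r(x))\le C/t$ for all $x$, all large $t$ and all $r\in[t/2,t]$.

Fix $\theta>0$ and put $d_r:=v_r-V_r(\theta\eta_t)\ge0$. By convexity of $\psi$, $\partial_rd\ge\mathcal Ld-(C/t)d$ on $[t/2,t]$. Therefore
\[
d_t\ge e^{-C/2}P_{t/2}d_{t/2}.
\]
By \eqref{hide} and $\eta_t=o(1/t)$, we have $d_{t/2}\ge1/(2t)$ on $[t,\infty)$ for large $t$. By \eqref{ker}, for $x\le t$ and $t$ large,
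\[
P_{t/2}(x,[t,\infty))\ge P(J_{t/2}\ge4t)\,\nu([t,4t])\ge c't^{-q}.
\]
Thus $\liminf d_t(x)/\eta_t\ge c$, where $c>0$ does not depend on $\theta$.

By \eqref{lap}, $\liminf v_t(x)/\eta_t\ge G_\alpha(\theta)+c$ for every $\theta$. Hence this lower limit is at least $1+c$. By \eqref{cond}, any subsequential conditional limit $Z$ of $\eta_tX_t(1)$ satisfies $E[1-e^{-\theta Z}]\le1/(1+c)$ for all $\theta$. So $P(Z=0)\ge c/(1+c)$. \qed

\subsection{Proof of Theorem \ref{t4}}
For $h\in L^1(\nu)$ and $s\ge1$, (C) gives
\[
|P_sh-\nu(h)\phi|\le c_1\phi\,\|P_{s-1}h-\nu(h)\phi\|_1.
\]
So $\mu$ is admissible. Combining this with \eqref{iu},
\begin{equation}\label{U}
\lim_{s\to\infty}\limsup_{z\to0}\sup_{0\le h\le z\phi}\ \sup_{x\in E}\frac1z\Big|\frac{V_sh(x)}{\phi(x)}-\nu(h)\Big|=0.
\end{equation}
Write $\tau(t):=R(a(t))$ and
\[
\Phi_t(\lambda):=\bP_\mu[1-e^{-\lambda X_t(f)}|X_t\ne0],\qquad W_t(\lambda):=\frac{w(\tau(t)+R(\lambda))}{w(\tau(t))}.
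\]
Since $w'=-\Psi(w)$, the function $w$ is convex, and $\ell:=-\log w$ is concave with $\ell'(u)\to0$.

\smallskip\noindent Step 1: We show that $a(t+1)\sim a(t)$. Let $y(t)$ be either $F_t(z)$ or, for large $t$, $a(t)$. By (C), the corresponding solution of \eqref{eq} is at most $c_1y(t-1)\phi$ from time $t$ on. Therefore
\begin{equation}\label{step}
y(t)-y(t+1)\le\Psi(c_1y(t-1)).
\end{equation}
Choose $z$ so small that $F_1(z)\ge\frac34z$ and $\Psi(c_1u)\le u/8$ for $u\le z$. By \eqref{step} and induction, $F_{n+1}(z)\ge\frac34F_n(z)$ for all $n$.

Thus $a(n)\ge(3/4)^nz$, and so $a(n)\ge a(n-1)/2$ for infinitely many $n$. By \eqref{step}, this inequality passes from $n$ to $n+1$ once $n$ is large. Then \eqref{step} gives $a(n+1)/a(n)\to1$, and the claim follows by monotonicity.

\smallskip\noindent Step 2: Proof of (1). Apply \eqref{U} to $h=v_{t-s}\le c_1a(t-s-1)\phi$. By Step 1,
\[
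\sup_{x\in E}\Big|\frac{v_t(x)}{a(t)\phi(x)}-1\Big|\to0.
\]
In particular $\bP_\mu(X_t\ne0)\sim\mu(\phi)a(t)$. By \eqref{eq} and \eqref{sc}, $a$ is locally absolutely continuous for large $t$, with
\[
-a'(t)=\nu(\psi_0(\cdot,v_t))\sim\Psi(a(t)).
\]
Hence $\tau'(t)\to1$ and $\tau(t)\sim t$.

For small $\lambda$ define $r=r(\lambda)$ by $a(r)=\lambda$, so that $\tau(r)=R(\lambda)$. Fix $D>1$. Apply \eqref{U} to $h=V_1(\lambda f)$, which satisfies $h\le c_1\lambda\phi$ and $\nu(h)\sim\lambda$. We find $s$ and $\lambda_0$ such that, for $\lambda\le\lambda_0$,
\[
D^{-1}v_r\le V_s(\lambda f)\le Dv_r,\qquad D^{-1}r\le R(\lambda)\le Dr.
\]
By concavity, $D^{-1}v_{t-s+r}\le V_t(\lambda f)\le Dv_{t-s+r}$ for $t\ge s$. Therefore
\[
\limsup_{t\to\infty}\sup_{\lambda\le\lambda_0}\Big|\Phi_t(\lambda)-\frac{a(t+r)}{a(t)}\Big|\le D-1.
\]
Now $a(t+r)=w(\tau(t+r))$. For large $t$, the increment $\tau(t+r)-\tau(t)$ is within a factor $D^2$ of $R(\lambda)$. By convexity,
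\[
0\le w(u+x)-w(u+cx)\le(c-1)w(u),\qquad u,x\ge0,\ c\ge1.
\]
So $|a(t+r)/a(t)-W_t(\lambda)|\le D^2-1$ for large $t$ and all $\lambda\le\lambda_0$.

For $\lambda>\lambda_0$, both $\Phi_t(\lambda)$ and $W_t(\lambda)$ lie between their values at $\lambda_0$ and $1$, and $W_t(\lambda_0)\to1$. Letting $D\downarrow1$ proves (1).

\smallskip\noindent Step 3: Proof of (2). If $\Psi$ is regularly varying with index in $(1,2]$, then (1) and Theorem \ref{t2} give $a(t)\sim w(t)\sim\eta_t$. So (KY) follows from \eqref{lap} and \eqref{cond}, and $f$ is a test function by (C).

Conversely, suppose that the limit $Z$ exists, and put $G(\theta):=E[1-e^{-\theta Z}]$. This function is continuous and strictly increasing, with $G(0)=0$ and $G<1$. By (1), $b_t\to0$ and $W_t(\theta b_t)\to G(\theta)$. Replace $b_t$ by the solution of $W_t(b)=G(1)$, which is asymptotically equivalent to $b_t$ and continuous in $t$.

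Choose $\theta_0<1$ with $G(\theta_0)<G(1)^2$. Since $\ell$ is concave, $R(\theta_0b_t)\ge2R(b_t)$ for large $t$. As $b_t$ is continuous and tends to $0$,
\begin{equation}\label{pos}
R(\theta_0z)\ge2R(z)\quad\text{for all small }z.
\end{equation}
Equivalently, $w(2u)\ge\theta_0w(u)$ for large $u$. By concavity, $\ell'(u)\le C/u$ for large $u$. With $\tau=\tau(t)$, it follows that
\begin{equation}\label{two}
W_t(\lambda)\ge e^{-CR(\lambda)/\tau},\qquad\lambda e^{-C\tau/R(\lambda)}\le a(t)W_t(\lambda)\le\lambda,
\end{equation}
for large $t$ and small $\lambda$.

The first inequality gives $R(b_t)\ge c\tau$ for some $c>0$. By \eqref{pos}, $R(\theta_0^nb_t)\ge2^nc\tau$. Taking $\lambda=\theta_0^nb_t$ in the second part of \eqref{two}, we get for every $n$
\[
\frac{G(\theta_0^n)}{\theta_0^n}\le\liminf_{t\to\infty}\frac{b_t}{a(t)}\le\limsup_{t\to\infty}\frac{b_t}{a(t)}\le e^{C2^{-n}/c}\,\frac{G(\theta_0^n)}{\theta_0^n}.
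\]
So $b_t/a(t)$ converges to a limit in $(0,\infty)$.

Given $n$, if $\theta$ is large then $\theta b_t\ge\theta_0^{-n}a(t)$ eventually. Then $R(\theta b_t)\le2^{-n}\tau$ by \eqref{pos}, and $G(\theta)\ge e^{-C2^{-n}}$ by \eqref{two}. Hence $Z>0$ almost surely.

By (1), the same convergence holds with $\phi$ in place of $f$. Theorem \ref{t1}(3) now gives \eqref{R}, with $\alpha\le1$ by Theorem \ref{t1}(1). Theorem \ref{t2} completes the proof.

\smallskip\noindent Step 4: Proof of (3). Now $T$ and $R$ are slowly varying at $0$. For $x>0$,
\[
R(e^{-x}z)-R(z)=\int_{e^{-x}z}^zT(y)\frac{dy}y\sim xT(z),
\]
and so $w(R(z)+xT(z))/z\to e^{-x}$. Put $y_t(x):=w(xT(a(t)))$. By (1), $\Phi_t(y_t(x))\to e^{-x}$.

Since $R$ is slowly varying, $y_t(x')/y_t(x)\to0$ whenever $x'>x$. Thus for $0<x''<x<x'$, uniformly in $u\ge0$,
\[
1-e^{-y_t(x')u}-o(1)\le\mathbf 1_{\{y_t(x)u>1\}}\le1-e^{-y_t(x'')u}+o(1).
\]
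Put $u=X_t(f)$, take conditional expectations, and let $x',x''\to x$. We obtain
\[
\bP_\mu\big(y_t(x)X_t(f)>1\,\big|\,X_t\ne0\big)\to e^{-x}.
\]
The event here is $\{R(1/X_t(f))>xT(a(t))\}$, which proves (3). \qed

\appendix
\section{Examples}
In both examples $E=\mathbb R^d$ and $\psi(x,z)=-\beta(x)z+\kappa(x)z^{\gamma(x)}$. We assume that $\kappa$ lies between two positive constants and that $1<\inf\gamma\le\gamma\le2$. Then $v_t$ is bounded for each $t>0$, by comparison with a spatially constant mechanism, as in \cite[Proposition 3.1]{RSS}. Neither spine is uniformly ergodic.

\begin{exa}
Let $\xi$ be the recurrent Ornstein--Uhlenbeck process and $\beta=0$. Then $\phi=1$ and $\nu$ is Gaussian. The spectral gap gives $\Delta(t)\le e^{-ct}$. The explicit transition density gives $\delta_xP_1\le C_x\nu$, so $\Delta_{\delta_x}$ also decays exponentially. By Corollary \ref{c1}(2), every $\delta_x$ has (KY).
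\end{exa}

\begin{exa}
Let $\xi$ be Brownian motion and $\beta=U-\lambda$. Here $U$ is continuous with compact support, and $\lambda$ is the top of the $L^2$-spectrum of the generator of $\xi$ plus $U$. Assume $\lambda>0$. Then $\lambda$ is a simple isolated eigenvalue, and its normalized positive eigenfunction $\phi$ lies between two exponentially decaying functions. Take $\nu=\phi\,dx$.

The spectral gap gives $\Delta(t)\le e^{-ct}$, and the Gaussian upper bound on $P_1$ gives $\delta_xP_1\le C_x\nu$. Since $v_1$ is bounded and $\int\phi^{1/2}dx<\infty$, we have $v_1/\phi\in L^{3/2}(\pi)$. Conditions (B) and \eqref{R} follow as in the proof of Corollary \ref{c1}(2). By Theorem \ref{t1}(1)(b), every $\delta_x$ has (KY), with $\alpha=\gamma_0-1$ and $\eta_t=w(t)$.
\end{exa}

\end{document}
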